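\documentclass[aps,prx,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,physics}

\begin{document}
\title{Charging quantum batteries at the speed limit via quantum heat engines with shared baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum battery (QB) of $N$ two-level systems can be charged stably and almost perfectly by $N$ quantum heat engines (QHEs), with a known collective advantage of order $N/\log N$ in the average power. We show that this can be exceeded with the same engines and the same two-body interaction, by letting the engines share their two heat baths. Starting from the ground state of the whole system, the charging time becomes of order $1/(g\sqrt N)$, where $g/\sqrt N$ is the coupling of each engine--battery pair. This is optimal up to a constant among all possible dynamics of the engines. In contrast, engines with independent baths lose at least a factor of order $\log N$ for any relaxation rates. For suitably scaled rates, the advantage over the individual charging with the same parameters reaches order $N^2$. The protocol uses only heat and time-independent couplings, and the charge remains stable and asymptotically perfect. The enhancement comes from a macroscopic dipole which the engines build up by themselves and lose again as the battery fills. All bounds are proved for the full master equation of the engines and the battery.
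\end{abstract}

\maketitle

\section{Introduction}
Since the work of Alicki and Fannes \cite{AF}, a central question on quantum batteries (QBs) has been how much is gained by charging many cells together \cite{RMP}. For closed QBs, global operations can raise the power by a factor of order $N$, while the gain from few-body interactions is restricted \cite{Campaioli,Gyhm}. Concrete models therefore use a common mediator, such as a cavity mode \cite{Ferraro} or a reservoir \cite{QM}.

The stability of the charge and the cost of the resource matter as much as the power. Ito and Watanabe \cite{IW} addressed all three by coupling $N$ two-level cells to $N$ three-level quantum heat engines (QHEs) \cite{SSD}, each with its own hot and cold baths. Treating the engines as a reservoir of negative temperature, they found an asymptotically perfect charge and estimated the advantage in the average power as $N/\log N$. The logarithm is the delay time of superradiance, which disappears if the collective spin is first tipped by a finite angle \cite{GH}.

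Later proposals obtain fast charging from more expensive resources. Ueki {\it et al.} \cite{Ueki} reached a charging time of order $1/N$ with an entangled $N$-qubit charger. Pokhrel and Gea-Banacloche \cite{PG} obtained an $N$-order advantage in the average power. Their protocol needs a coherent drive whose amplitude grows with $N$, and the charged fraction stays below unity for a fixed reservoir. Yang {\it et al.} \cite{Yang} accelerated the charging with initial coherence in the charger and a squeezed reservoir. Dias {\it et al.} \cite{Dias} used collective incoherent pumping, with a pre-excited charger much larger than the battery. To our knowledge, $N/\log N$ is still the best scaling for a stable and asymptotically perfect charge from heat alone.

In this paper, we go beyond this scaling by letting the $N$ engines share one hot bath and one cold bath. Such collective QHEs have been studied in their steady states, with a drive or a dissipative load \cite{Macovei,Boeyens}. We use their transient instead. We prove that they charge the battery within a constant factor of the speed limit set by the interaction, and that engines with independent baths cannot do so. Compared at equal parameters, as in Ref.~\cite{IW}, the collective advantage reaches order $N^2$.

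Section~\ref{sec_model} introduces the model, and Sec.~\ref{sec_capacity} treats its capacity and stability. The results on the charging time are given in Sec.~\ref{sec_speed}. They rely on a large-$N$ limit which we prove in Sec.~\ref{sec_proof}. We conclude in Sec.~\ref{sec_conclusion}.

\section{Quantum heat engines with shared baths and quantum battery}\label{sec_model}
\subsection{Model}
We set $\hbar=k_B=1$. Each of $N$ engines has levels $\ket0,\ket1,\ket2$ with energies $0,\omega_0,\omega_h$, and $\omega_c:=\omega_h-\omega_0$. The operator $n_i$ counts the engines in $\ket i$. The battery consists of $N$ two-level cells of frequency $\omega_0$, with excitation number $n_B$ and collective ladder operators $S^\pm$. With $J^-=\sum_j\ketbra{0}{1}_{E_j}=(J^+)^\dagger$, the Hamiltonian is that of Ref.~\cite{IW}:
\begin{align}
H&=\omega_0(n_1+n_B)+\omega_hn_2+V,\\
V&=i\lambda(J^+S^--J^-S^+),\qquad \lambda=g/\sqrt N .
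\end{align}
Its natural frequency scale is
\begin{equation}
\Omega:=\lambda N=g\sqrt N .
\end{equation}

The baths have inverse temperatures $\beta_h$ and $\beta_c$. We put $q_b=e^{-\beta_b\omega_b}$ for $b=h,c$, and fix $0<q_c<q_h<1$, which is the condition for the population inversion. The engines and the battery obey the master equation (ME)
\begin{equation}
\frac{d\rho}{dt}=-i[H,\rho]+\sum_{b=h,c}\Gamma_b\bigl(\mathcal D[A_b]+q_b\mathcal D[A_b^\dagger]\bigr)\rho ,\label{ME}
\end{equation}
where $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$ and
\begin{equation}
A_h=\sum_j\ketbra{0}{2}_{E_j},\qquad A_c=\sum_j\ketbra{1}{2}_{E_j}.
\end{equation}
Initially, all engines and all cells are in $\ket0$. We call this the \emph{shared-bath protocol}.

We compare it with the two protocols of Ref.~\cite{IW}. In the \emph{independent-bath protocol}, the sums over $j$ stand outside the dissipators, and everything else is unchanged. There we allow the engines to start in any product state diagonal in the energy basis, including their inverted steady state. The \emph{individual protocol} consists of $N$ separate copies of the case $N=1$, each with coupling $g$.

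\subsection{Exact equations of motion}
In every protocol the battery stays in its symmetric subspace, where $S^+S^-=n_B(N+1-n_B)$. Let $Q:=-J^-S^+$. The operators considered below commute with $H-V$, so the Hamiltonian acts on them as
\begin{equation}
\mathcal H(X):=i[V,X]=\lambda[Q^\dagger-Q,X].
\end{equation}
In particular, $\mathcal H(n_B)=\lambda(Q+Q^\dagger)$ and $\mathcal H(Q)=\lambda[Q^\dagger,Q]$, with
\begin{equation}
[Q^\dagger,Q]=J^+J^-(N-2n_B)+(n_1-n_0)S^+S^- .\label{comm}
\end{equation}

With shared baths the engines also stay symmetric. We can then use three bosonic modes with $n_0+n_1+n_2=N$, and write $A_h=a_0^\dagger a_2$, $A_c=a_1^\dagger a_2$, and $J^-=a_0^\dagger a_1$. Define
\begin{equation}
U=1-\frac{n_0}{N},\quad Z=\frac{n_B}{N},\quad W=\frac{Q}{N^2},\quad r=n_2 ,
\end{equation}
together with $\gamma_b=(1-q_b)\Gamma_b$ and $\nu_b=q_b/(1-q_b)$. The Heisenberg generator is $\mathcal L=\mathcal H+\gamma_h\mathcal B_h+\gamma_c\mathcal B_c$, where $\mathcal B_b=(1+\nu_b)\mathcal D^\dagger[A_b]+\nu_b\mathcal D^\dagger[A_b^\dagger]$. For an integer $j\ge0$ and a function $f(U,Z,r)$, the bosonic commutation relations give
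\begin{align}
\mathcal B_c(W^jf)=W^j\bigl[&(1+\nu_c)r(n_1+1)\Delta_c^-f\nonumber\\
&+\nu_c(r+1)(n_1-j)\Delta_c^+f\nonumber\\
&+\tfrac j2(r-\nu_c)f\bigr],\label{Bc}\\
\mathcal B_h(W^jf)=W^j\bigl[&(1+\nu_h)r(n_0+1+j)\Delta_h^-f\nonumber\\
&+\nu_h(r+1)n_0\Delta_h^+f\nonumber\\
&+\tfrac j2(r-\nu_h)f\bigr].\label{Bh}
\end{align}
Here $n_1=NU-r$, $\Delta_c^\pm f=f(U,Z,r\pm1)-f$, and $\Delta_h^\pm f=f(U\pm1/N,Z,r\pm1)-f$. For example, Eq.~\eqref{Bc} follows from $a_1a_1^jf(n_1)a_1^\dagger=a_1^j(n_1+1)f(n_1+1)$ and $a_1^\dagger a_1^jf(n_1)a_1=a_1^j(n_1-j)f(n_1-1)$.

\section{Asymptotically perfect charging: Capacity and stability}\label{sec_capacity}
\subsection{Charged energy, fluctuation, and ergotropy}
We first check that sharing the baths costs no capacity. Let $q:=q_c/q_h<1$, and let $D:=n_0+N-n_B$ count the missing excitations. On the symmetric subspace, the steady state of ME~\eqref{ME} is
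\begin{equation}
\rho^{\rm SS}\propto q^{D}q_c^{\,n_2}.\label{SS}
\end{equation}
Indeed, this operator commutes with $H$. The jump $A_b^\dagger$ multiplies its weight by $q_b$, so each bath satisfies detailed balance.

This state is reached from any symmetric initial state. In finite dimension, a full-rank steady state is unique if only scalars commute with $H$ and with all jump operators and their adjoints \cite{Frigerio}, and a unique steady state attracts all states \cite{SW}. Here the jump operators generate all operators on the symmetric space of the engines. An operator commuting with them thus acts on the battery alone. If it also commutes with $H$, it commutes with $S^\pm$ and is a scalar.

The reduced state of the battery is proportional to $q^{N-n_B}$, the same as in Ref.~\cite{IW}. The number of empty cells has a truncated geometric distribution. Hence the steady charge $m_N^{\rm SS}=\tr\rho^{\rm SS}n_B$ obeys
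\begin{equation}
m_N^{\rm SS}\ge\max\Bigl\{\frac N2,\;N-\frac{q}{1-q}\Bigr\},\label{cap}
\end{equation}
and the energy fluctuation is bounded in $N$. Since the state has rank $N+1$, a unitary can map it into the span of the ground state and the $N$ singly excited states. The ergotropy is therefore at least $\omega_0(m_N^{\rm SS}-1)$.

\subsection{Stability of the charge}
Once stored, the charge cannot flow back. The relative entropy between $\rho(t)$ and $\rho^{\rm SS}$ does not increase in time \cite{Lindblad}. It equals $\expval{D}\log(1/q)+\expval{r}\log(1/q_c)$ minus the entropy of $\rho(t)$, up to a constant. The symmetric subspace has dimension at most $(N+1)^3$, so this entropy lies between $0$ and $3\log(N+1)$. For all $t'\ge t$ we obtain
\begin{equation}
\expval{D}_{t'}\le\expval{D}_t+\frac{\expval{r}_t\log(1/q_c)+3\log(N+1)}{\log(1/q)} .\label{stab}
\end{equation}
We will see that $\expval{r}_t=O(\log N)$ during the charging. Thus $\expval{D}$ can later grow by only $O(\log N)$.

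\section{Charging speed and power enhancement}\label{sec_speed}
Write $m(t)=\expval{n_B}_t$, fix a deficit rate $0<\epsilon<1$, and put $m_*=(1-\epsilon)m_N^{\rm SS}$. We define the charging time as the time after which the battery stays charged:
\begin{equation}
\tau_N:=\inf\{t\mid m(t')\ge m_*\text{ for all }t'\ge t\}.
\end{equation}
This is at least the first-passage time used in Ref.~\cite{IW}. The lower bounds below hold for both definitions.

We match the hot bath to the interaction and couple the cold bath more strongly:
\begin{equation}
\Gamma_h\frac{q_h-q_c}{1-q_c}=\kappa\Omega,\qquad \sqrt N\le\frac{\Gamma_c}{\Omega}\le cN .\label{window}
\end{equation}
Here $\kappa\ge4$ is any fixed number, and the first condition is equivalent to $\gamma_h(\nu_h-\nu_c)=\kappa\Omega$. For large $\kappa$, these parameters lie in the regime $\Omega\ll\Gamma_h,\Gamma_c$ assumed in Ref.~\cite{IW}.

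Our main result is the following. \emph{There is a number $s_\epsilon$, depending only on $\kappa$ and $\epsilon$, such that for every $\eta>0$ one can choose $c>0$, independent of $N$, for which the shared-bath protocol under Eq.~\eqref{window} satisfies}
\begin{equation}
|\Omega\tau_N-s_\epsilon|\le\eta,\qquad s_\epsilon\le\frac2\kappa+\frac{\kappa+2}{4}\log\frac{9\kappa^2}{\epsilon}.\label{main}
\end{equation}

Two lower bounds show what this means. \emph{For any dynamics of the engines, with the battery coupled only through $V$,}
\begin{equation}
\tau_N\ge\frac{2N}{(N+1)\Omega}\arcsin\sqrt{\frac{m_*}{N+1}} .\label{QSL}
\end{equation}
\emph{For the independent-bath protocol with any rates,}
\begin{equation}
\tau_N\ge\frac{\max\{2\Omega,\Gamma_\perp\}}{6\Omega^2}\log(1+m_*),\label{nogo}
\end{equation}
where $\Gamma_\perp=(q_h\Gamma_h+q_c\Gamma_c)/2$.

By Eqs.~\eqref{cap} and \eqref{QSL}, no dynamics of the engines can charge faster than order $1/\Omega$. Equation~\eqref{main} attains this order. Equation~\eqref{nogo} shows that independent engines miss it by a factor of order $\log N$ or more, even if they start fully inverted.

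For $N=1$, Eq.~\eqref{nogo} bounds the time $\tau_1$ of the individual protocol. Using $g^2=\Omega^2/N$ and $\Gamma_\perp\ge q_c\Gamma_c/2$, we find the collective advantage at equal parameters:
\begin{equation}
\frac{\tau_1}{\tau_N}\ge\frac{q_c\log[(3-\epsilon)/2]}{12(s_\epsilon+\eta)}\;N\,\frac{\Gamma_c}{\Omega}.\label{adv}
\end{equation}
This is at least of order $N^{3/2}$ throughout the range \eqref{window}, and at least of order $N^2$ at $\Gamma_c=cN\Omega$. The same holds for the average power, since the charge per cell tends to unity.

Table~\ref{tab} also gives a stricter comparison. The ratio \eqref{adv}, like that of Ref.~\cite{IW}, includes the slowing of the individual protocol by thermal dephasing. If the rates of each protocol are optimized separately, $\tau_1$ is of order $1/g$. This follows from Eq.~\eqref{QSL} and from $\tau_1\propto1/g$ at fixed $\Gamma_b/g$. The advantage is then of order $\sqrt N$. It is of order $N$ in the convention where the pair coupling $\lambda$ is the same for all protocols. Both orders are the largest allowed by Eq.~\eqref{QSL}.

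\begin{table}[t]
\caption{Order of $\Omega\tau$ at fixed $\epsilon$ and $\kappa$. ``Equal rates'' refers to Eq.~\eqref{window} with $\Gamma_c=cN\Omega$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Protocol & Equal rates & Optimized rates\\ \hline
Individual & $\gtrsim N^2$ & $\sqrt N$\\
Independent baths \cite{IW} & $\gtrsim N\log N$ & $\gtrsim\log N$\\
Shared baths & $1$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Speed limit and the delay with independent baths}
The Cauchy--Schwarz inequality gives
\begin{equation}
|\dot m|\le2\lambda\sqrt{\expval{J^+J^-}\expval{S^+S^-}} .\label{CS}
\end{equation}
We always have $J^+J^-\le(N+1)^2/4$, and concavity gives $\expval{S^+S^-}\le m(N+1-m)$. Thus $2\arcsin\sqrt{m/(N+1)}$ grows at a rate of at most $\lambda(N+1)$, which proves Eq.~\eqref{QSL}. Reaching this order requires a macroscopic dipole, $\expval{J^+J^-}\sim N^2$.

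With independent baths, each $\ketbra{0}{1}_{E_j}$ is damped at the rate $\Gamma_\perp$. The operator $J^+J^--n_1$ is a sum over pairs of different engines, so it is damped at the rate $2\Gamma_\perp$. Put
\begin{equation}
Y:=1+\frac{\expval{J^+J^--n_1}}{N}\ge\frac{\expval{J^+J^-}}{N},
\end{equation}
so that $Y(0)=1$. We use $S^+S^-\le Nn_B$, $[J^+J^-,J^-]=(n_1-n_0)J^-$, and $\mathcal H(n_1)=-\mathcal H(n_B)$. The Cauchy--Schwarz inequality and Eq.~\eqref{comm} then yield
\begin{align}
\dot m&\le\Omega(Y+m),\label{i1}\\
\dot Y&\le-2\Gamma_\perp(Y-1)+2\Omega(Y+m),\label{i2}\\
\ddot m+\Gamma_\perp\dot m&\le2\Omega^2(Y+m).\label{i3}
\end{align}
By Eqs.~\eqref{i1} and \eqref{i2}, $\max\{Y,1\}+m$ grows at a relative rate of at most $3\Omega$. Hence $1+m\le e^{3\Omega t}$, which is Eq.~\eqref{nogo} for $\Gamma_\perp\le2\Omega$.

For $\Gamma_\perp\ge2\Omega$, let $M(t)=\max_{t'\le t}m(t')$. Equation~\eqref{i2} gives $\dot Y\le\Gamma_\perp(2+m-Y)$, so $Y\le2+M$. Since $\dot m(0)=0$, Eq.~\eqref{i3} gives $\dot m\le4\Omega^2(1+M)/\Gamma_\perp$. Therefore $1+M\le e^{4\Omega^2t/\Gamma_\perp}$, and Eq.~\eqref{nogo} follows again.

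\subsection{Charging curve with shared baths}\label{sec_curve}
The physical picture is as follows. Shared baths pump the engines from $\ket0^{\otimes N}$ toward $\ket1^{\otimes N}$ through symmetric states. On the way they pass the equator of the Bloch sphere, where $\expval{J^+J^-}\sim N^2$. The phase of this dipole is random, but every cell sees the same phase and is tipped without delay. The cold bath disturbs the phase only at a rate of order $\Gamma_c/N$, as in the line narrowing of a maser \cite{ST}. Finally the engines settle near $\ket1^{\otimes N}$, and the dipole disappears.

To make this precise, we use the time $s=\Omega t$. Consider any sequence of parameters obeying Eq.~\eqref{window} with $\Gamma_c/(N\Omega)\to0$, which forces $N\to\infty$. Section~\ref{sec_proof} proves that
\begin{equation}
\expval{U}\to u=\sin^2\frac\vartheta2,\qquad\expval{Z}\to z=\sin^2\frac\theta2,\label{limit}
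\end{equation}
where
\begin{equation}
\vartheta'=\kappa\cot\frac\vartheta2-\sin\theta,\qquad\theta'=\sin\vartheta .\label{angles}
\end{equation}
The solution starts at $\vartheta=\theta=0$ and enters the triangle $0<\theta<\vartheta<\pi$. The convergence of $\expval Z$ is uniform on bounded time intervals.

The solution never leaves this triangle. Inside it, $\theta$ increases. On the side $\vartheta=\pi$ we have $\vartheta'<0$. On the side $\vartheta=\theta$ we have $\vartheta'-\theta'=\cot(\theta/2)[\kappa-4\sin^2(\theta/2)]>0$. The corner $(\pi,\pi)$ is a fixed point. Thus $z$ increases strictly and $u>z$. We define $s_\epsilon$ by $z(s_\epsilon)=1-\epsilon$.

To bound $s_\epsilon$, put $\alpha=\cos(\vartheta/2)$, so that
\begin{equation}
\alpha'=-\frac\kappa2\alpha+\frac12\sqrt{1-\alpha^2}\sin\theta,\quad\theta'=2\alpha\sqrt{1-\alpha^2}.
\end{equation}
The first equation and $\kappa\ge4$ imply
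\begin{equation}
e^{-\kappa s/2}\le\alpha\le\tfrac14+\tfrac34e^{-\kappa s/2}.
\end{equation}
Hence $\alpha<1/\sqrt2$ for $s\ge1/\kappa$, and in this range $\theta'$ is an increasing function of $\alpha$. For $1/\kappa\le s\le2/\kappa$ we have $\alpha\ge e^{-1}$ and so $\theta'>2/3$. This gives the finite tipping angle $\theta(2/\kappa)\ge2/(3\kappa)$.

Next let $k=1/(\kappa+1)\le1/5$. Whenever $\alpha=k\sin\theta$,
\begin{align}
&(\alpha-k\sin\theta)'\nonumber\\
&=\frac{\sin\theta}{2}\bigl[\sqrt{1-\alpha^2}\,(1-4k^2\cos\theta)-(1-k)\bigr]\nonumber\\
&\ge\frac{\sin\theta}{2}\bigl[(1-k^2)(1-4k^2)-(1-k)\bigr]>0 .
\end{align}
Therefore $\alpha>k\sin\theta$ at all times. For $s\ge1/\kappa$ it follows that $\theta'\ge2k\sqrt{1-k^2}\sin\theta\ge2\sin\theta/(\kappa+2)$. Since $[\log\tan(\theta/2)]'=\theta'/\sin\theta$, we obtain for $s\ge2/\kappa$
\begin{equation}
1-z\le\cot^2\frac\theta2\le9\kappa^2\exp\Bigl[-\frac{4(s-2/\kappa)}{\kappa+2}\Bigr].
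\end{equation}
This shows that $s_\epsilon$ exists and obeys the bound in Eq.~\eqref{main}.

Now choose $S$ with $1-z(S)<\epsilon/4$. Then $\expval{D}/N<\epsilon/2$ at $s=S$ for large $N$, because $u>z$. By Eq.~\eqref{stab} and Eq.~\eqref{rbound} below, $1-\expval Z\le\epsilon/2+o(1)$ uniformly over all later times. On $[0,S]$, $\expval Z$ converges uniformly to the strictly increasing function $z$. Since $m_*/N\to1-\epsilon$, we conclude that $\Omega\tau_N\to s_\epsilon$ along every such sequence. If Eq.~\eqref{main} failed for some $\eta$ and arbitrarily small $c$, the failing parameters would form a sequence contradicting this limit. Hence Eq.~\eqref{main} holds.

\section{Derivation of the charging curve}\label{sec_proof}
It remains to prove Eq.~\eqref{limit}. Mean-field limits of open systems are well established for Lipschitz equations of motion \cite{HL,CL}. Here two further difficulties arise. The occupation $r$ is a fast variable, and the equations are singular at the initial state.

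We set $\Omega=1$, so that $\lambda=1/N$ and $\Gamma_h$ is a constant. Along our sequence $\Gamma_c\ge\sqrt N$ and $\Gamma_c/N\to0$. We work on a fixed interval $0\le s\le S$ and take $N$ large. The letter $C$ denotes constants independent of $N$ and $s$. For an operator commuting with $r$, the notation $O(\phi(r))$ means that its norm on each eigenspace of $r$ is at most $C\phi(r)$.

\subsection{Occupation of the upper level}
We first show that
\begin{equation}
\int_0^S\expval{(1+r)^2}ds\le C,\qquad\expval{r}_s\le C\log N .\label{rbound}
\end{equation}
Fix $1<x<1/q_h$, and let $f=x^r\varphi$ with $\varphi=1/(\Gamma_hN+\Gamma_cNU)$. A jump which raises $r$ does not increase $\varphi$. A jump which lowers $r$ multiplies $\varphi$ by at most $1+o(1)$. Put $R=\Gamma_h(n_0+1)+\Gamma_c(n_1+1)$. By Eqs.~\eqref{Bc} and \eqref{Bh}, the bath part of $\mathcal L(f)$ is at most
\begin{equation}
Rf\Bigl[q_h(r+1)(x-1)-r\Bigl(1-\frac{1+o(1)}{x}\Bigr)\Bigr].
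\end{equation}
Because $q_hx<1$, the bracket is at most $C-c_1r$ with some $c_1>0$.

We have $R\varphi\le2$. For $r\ge1$ we also have $r(n_1+1)\ge NU$, and hence $rR\varphi\ge1/2$ once $\Gamma_c\ge2\Gamma_h$. Treating bounded and large $r$ separately, the bath part is at most $C-c_1x^r/4$. The Hamiltonian part is $x^r\mathcal H(\varphi)$. The operator $Q$ changes $\varphi$ by $O(\Gamma_c/N^2)$ and $\lambda\|Q\|\le N$, so $\|\mathcal H(\varphi)\|=o(1)$. Altogether,
\begin{equation}
\mathcal L(f)\le C-c_1x^r/8 .
\end{equation}
Integration gives $\int_0^S\expval{x^r}ds\le C$ and $\expval{f}_s\le C$. Since $\varphi\ge N^{-2}$, the latter gives $\expval{x^r}_s\le CN^2$. Jensen's inequality completes Eq.~\eqref{rbound}.

\subsection{Elimination of the fast variable}
The operators $U,Z,W,W^\dagger$ have norm at most one, and their commutators are $O(1/N)$. For a polynomial $p$ in $u,z,w,\bar w$, let $\hat p$ be the corresponding operator in any fixed ordering. Define
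\begin{align}
E&=|w|^2-u(1-u)z(1-z),\\
G&=u(1-u)(1-2z)+(2u-1)z(1-z),
\end{align}
and the compact set $K=\{E=0,\ 0\le u,z\le1\}$. From $Q^\dagger Q=n_1(n_0+1)(n_B+1)(N-n_B)$ we get $\hat E=O((1+r)/N)$. Moreover,
\begin{align}
&\mathcal H(Z)=-\mathcal H(U)=W+W^\dagger,\nonumber\\
&\mathcal H(W)=\hat G+O((1+r)/N).\label{Ham}
\end{align}

Along any sequence of $N$ and of times in $[0,S]$, a subsequence exists on which all $\expval{\hat p}$ converge. The limit is a positive functional on a commutative algebra with bounded generators. By the spectral theorem it is the integral over a probability measure, which we call a limit measure. Equation~\eqref{rbound} shows that this measure is supported in $K$. Consequently,
\begin{equation}
\limsup_{N\to\infty}\ \sup_{s\le S}|\expval{\hat p}_s|\le\max_K|p| .\label{sup}
\end{equation}

Let $v$ be the following vector field on $u>0$:
\begin{align}
u'&=\kappa(1-u)-2\Re w,\qquad z'=2\Re w,\nonumber\\
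w'&=G+\kappa\frac{1-2u}{2u}\,w .\label{field}
\end{align}
We claim that for every polynomial $p(s,u,z,w,\bar w)$ divisible by $u^2$,
\begin{equation}
\expval{\hat p}_{s_1}-\expval{\hat p}_{s_0}-\int_{s_0}^{s_1}\bigl\langle(\partial_sp+v\cdot\nabla p)^{\wedge}\bigr\rangle\,ds\to0\label{weak}
\end{equation}
uniformly in $0\le s_0\le s_1\le S$.

A direct calculation gives $v\cdot\nabla E=\kappa(1-2u)E/u$, so multiples of $u^2E$ do not contribute. By linearity and conjugation, it then suffices to take $p=w^jf_0(s,u,z)$ with $f_0$ divisible by $u^2$. Following the method of perturbed test functions \cite{Kurtz}, we replace $f_0$ by $f=f_0+rh/N$ with a polynomial $h(s,u,z)$. By Eqs.~\eqref{Bc} and \eqref{Bh}, the bath part of $\mathcal L(W^jf)$ is $W^j$ times
\begin{align}
&\gamma_c(r-\nu_c)\bigl[\tfrac j2f_0-uh\bigr]\nonumber\\
&+\gamma_h(r-\nu_h)\bigl[\tfrac j2f_0-(1-u)(\partial_uf_0+h)\bigr],\label{two}
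\end{align}
up to $O(\gamma_c(1+r)^2/N)$. We choose
\begin{align}
f_1&=\frac j2f_0-(1-u)\Bigl(\partial_uf_0+\frac{jf_0}{2u}\Bigr),\nonumber\\
h&=\frac{jf_0}{2u}+\frac{\gamma_h}{\gamma_c}\frac{f_1}{u}.
\end{align}
Both are polynomials because $u^2$ divides $f_0$. The two lines of Eq.~\eqref{two} become $-\gamma_h(r-\nu_c)f_1$ and $\gamma_h(r-\nu_h)f_1+O((1+r)/\gamma_c)$. The fast variable cancels, leaving
\begin{equation}
-\kappa f_1=\kappa(1-u)\partial_uf_0+j\kappa\frac{1-2u}{2u}f_0 .
\end{equation}
This is the part of $v\cdot\nabla p$ proportional to $\kappa$.

Since $\mathcal H$ is a derivation, Eq.~\eqref{Ham} supplies the remaining part. The added term $W^jrh/N$, its time derivative, and its image under $\mathcal H$ are all $O(r/N)$. The total error in the integrand is thus $O((\gamma_c^{-1}+\gamma_c/N)(1+r)^2)$. Equation~\eqref{rbound} now proves Eq.~\eqref{weak}.

\subsection{Escape from the ground state}
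Equation~\eqref{weak} alone would allow the engines to stay at $u=0$. We exclude this with the operator
\begin{equation}
\Psi=U+\frac{\gamma_h}{\gamma_c}\Lambda(n_1),\qquad\Lambda(n)=\sum_{l=1}^n\frac1l .
\end{equation}
The cold bath leaves $U$ unchanged, and the hot bath leaves $n_1$ unchanged. Equations~\eqref{Bc} and \eqref{Bh} give
\begin{align}
\mathcal B_c(\Lambda(n_1))&\ge r-\nu_c,\nonumber\\
\mathcal B_h(U)&=-(1-U)(r-\nu_h)-(1+\nu_h)r/N .
\end{align}
Using $0\le r\le NU$, we find that the bath part of $\mathcal L(\Psi)$ is at least $\kappa-2\Gamma_hU\ge\kappa-2\Gamma_h\Psi$.

For the Hamiltonian part, Eq.~\eqref{CS} gives $|\expval Z'|\le2\sqrt{\expval Z}$. Hence
\begin{equation}
\expval{Z}_s\le s^2,\qquad|\expval{\mathcal H(U)}_s|\le2s .\label{zsmall}
\end{equation}
Furthermore, $\mathcal H(\Lambda(n_1))=-\lambda(Qn_1^{-1}+{\rm H.c.})$, where $n_1^{-1}$ is set to zero at $n_1=0$. Since $\|J^-n_1^{-1}\|\le\sqrt N$, its expectation value is at most $2\sqrt N\,s$ in modulus. This is where we use $\Gamma_c\ge\sqrt N$. We obtain
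\begin{equation}
\expval\Psi'\ge\kappa-2\Gamma_h\expval\Psi-Cs .
\end{equation}
Because $\Lambda(N)/\gamma_c\to0$, integration gives
\begin{equation}
\expval U_s\ge\kappa s-Cs^2-o(1).\label{first}
\end{equation}

For an upper bound, apply Eq.~\eqref{weak} to $p=u^2$ and put $y=\expval{U^2}$. On $K$ we have $(2\Re w)^2\le z$, so $\expval{(W+W^\dagger)^2}\le s^2+o(1)$. The Cauchy--Schwarz inequality yields $y(s)\le o(1)+2\int_0^s(\kappa+s')\sqrt{y(s')}\,ds'$, and therefore
\begin{equation}
\sqrt{y(s)}\le\kappa s+s^2/2+o(1).\label{second}
\end{equation}

Let $\mu_s$ be any limit measure at a small fixed time $s$. By Eqs.~\eqref{first} and \eqref{second}, $u$ has mean $\kappa s+O(s^2)$ and variance $O(s^3)$ under $\mu_s$. Define
\begin{equation}
K_s=\{(u,z,w)\in K\mid s\le u\le2\kappa s,\ z\le s\}.
\end{equation}
Chebyshev's inequality for $u$, and Markov's inequality for $z$ with Eq.~\eqref{zsmall}, give
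\begin{equation}
\mu_s(K_s)\ge1-Cs .\label{conc}
\end{equation}

\subsection{Convergence to a single trajectory}
Let $\Phi_s$ be the flow of $v$. On $K$ we have $2|w|\le1/2$. Thus $|z'|\le1/2$, and $1\le u'\le2\kappa$ whenever $0<u\le1/2$. The surface $E=0$ is invariant. A trajectory on it could leave $K$ only at $u=0$, which is excluded, or at $(u,z)=(1,0)$ or $(1,1)$, which are fixed points. Hence the flow exists on $K\cap\{u>0\}$ for all positive times. It satisfies $\Phi_{s-s_0}K_{s_0}\subset K_s$ for $0<s_0\le s\le1/(4\kappa)$.

In terms of $\zeta=w/\sqrt u$, Eq.~\eqref{field} reads
\begin{align}
u'&=\kappa(1-u)-2\sqrt u\Re\zeta,\qquad z'=2\sqrt u\Re\zeta,\nonumber\\
\zeta'&=\frac{G+\zeta\Re\zeta}{\sqrt u}-\frac\kappa2\zeta .\label{zeta}
\end{align}
The set $K_s$ lies in the convex region $s\le u\le2\kappa s$, $0\le z\le s$, $|\zeta|\le\sqrt s$. There $G=O(s)$, and the right-hand sides have Lipschitz constant $C/\sqrt s$, which is integrable. By Gronwall's inequality, $\Phi_{s-s_0}K_{s_0}$ has diameter $O(\sqrt{s_0})$ at fixed $s$. As $s_0$ decreases to zero, these nested compact sets shrink to one point $X(s)$, and $X(s)$ is a trajectory of $v$.

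By the symmetry $w\to\bar w$, $\zeta$ is real on this trajectory. Using $\zeta^2=(1-u)z(1-z)$, we find for small $s$
\begin{equation}
\zeta'+\frac\kappa2\zeta=\sqrt u\,[(1-u)(1-2z)+z(1-z)]>0 .
\end{equation}
Thus $w>0$ and $0<z\le s/2<u$ for small $s$. Substituting the angles of Eq.~\eqref{limit} and $w=\frac14\sin\vartheta\sin\theta$ turns Eq.~\eqref{field} into Eq.~\eqref{angles}. So $X(s)$ is the solution analyzed in Sec.~\ref{sec_curve}.

Finally, fix $s_1>0$ and a limit measure $\mu_{s_1}$. For a small $s_0<s_1$, pass to a further subsequence so that $\mu_{s_0}$ exists as well. Take a smooth function $0\le F_0\le1$ which equals one on $K_{s_0}$ and is supported in a small neighborhood of it. Transport it by the flow, $F(s)=F_0\circ\Phi_{s_0-s}$, extended by zero. Then $F$ is smooth, vanishes near $u=0$, and satisfies $\partial_sF+v\cdot\nabla F=0$.

We approximate $F/u^2$ and its first derivatives uniformly by polynomials. Equations~\eqref{weak} and \eqref{sup} then give $\int F(s_1)\,d\mu_{s_1}=\int F_0\,d\mu_{s_0}$. Shrinking the support of $F_0$ and using Eq.~\eqref{conc}, we obtain
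\begin{equation}
\mu_{s_1}(\Phi_{s_1-s_0}K_{s_0})\ge1-Cs_0 .
\end{equation}
Letting $s_0\to0$ shows that every limit measure at time $s_1$ is the point mass at $X(s_1)$. This proves Eq.~\eqref{limit}. The convergence of $\expval Z$ is uniform on $[0,S]$ because $|\expval Z'|\le2$.

\section{Conclusion}\label{sec_conclusion}
We have shown that QHEs with shared baths charge an $N$-cell QB in a time of order $1/(g\sqrt N)$, the shortest order allowed by their interaction with the battery. With independent baths, an additional factor of order $\log N$ is unavoidable. At equal parameters, sharing the baths raises the collective advantage from $N/\log N$ to at least order $N^2$. No drive, phase reference, or prefilled charger is needed, and the stable, asymptotically perfect charge is retained.

The cost in heat is also explicit. The quantity $D$ starts at $2N$ and changes only through the hot bath, so the absorbed heat is $\omega_h(2N-\expval D)$. The efficiency of a full charge therefore tends to $\omega_0/(2\omega_h)$. The factor $1/2$ appears because the engines end up excited, and they must be returned to the ground state before the next fast charge.

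A natural setting is an ensemble of three-level artificial atoms coupled to two common lossy resonators, which act as frequency filters for the baths. Our results are statements about ME~\eqref{ME}, whose physical validity requires the collective rate $N\Gamma_c$ to be small compared with the transition frequencies and the filter bandwidths. We have not included Lamb shifts, inhomogeneous couplings, or local noise. The constant $c$ in Eq.~\eqref{window} comes from a compactness argument and is not explicit, so the size at which the scaling sets in remains to be determined. The lower limit $\Gamma_c\ge\sqrt N\,\Omega$ entered only through the escape from the ground state, and it would be useful to know how far it can be relaxed.

\begin{thebibliography}{99}
\bibitem{AF} R. Alicki and M. Fannes, Phys. Rev. E \textbf{87}, 042123 (2013).
\bibitem{RMP} F. Campaioli, S. Gherardini, J. Q. Quach, M. Polini, and G. M. Andolina, Rev. Mod. Phys. \textbf{96}, 031001 (2024).
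\bibitem{Campaioli} F. Campaioli \textit{et al.}, Phys. Rev. Lett. \textbf{118}, 150601 (2017).
\bibitem{Gyhm} J.-Y. Gyhm, D. \v{S}afr\'anek, and D. Rosa, Phys. Rev. Lett. \textbf{128}, 140501 (2022).
\bibitem{Ferraro} D. Ferraro, M. Campisi, G. M. Andolina, V. Pellegrini, and M. Polini, Phys. Rev. Lett. \textbf{120}, 117702 (2018).
\bibitem{QM} J. Q. Quach and W. J. Munro, Phys. Rev. Applied \textbf{14}, 024092 (2020).
\bibitem{IW} K. Ito and G. Watanabe, arXiv:2008.07089.
\bibitem{SSD} H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. \textbf{2}, 262 (1959).
\bibitem{GH} M. Gross and S. Haroche, Phys. Rep. \textbf{93}, 301 (1982).
\bibitem{Ueki} Y. Ueki, S. Kamimura, Y. Matsuzaki, K. Yoshida, and Y. Tokura, arXiv:2205.03823.
\bibitem{PG} S. Pokhrel and J. Gea-Banacloche, arXiv:2412.10586.
\bibitem{Yang} F. Yang, H. Wang, Y. Maleki, W. J. Munro, G. S. Agarwal, and M. O. Scully, arXiv:2605.17700.
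\bibitem{Dias} J. Dias, H. Wang, K. Nemoto, F. Nori, and W. J. Munro, arXiv:2410.19303.
\bibitem{Macovei} M. A. Macovei, Phys. Rev. A \textbf{105}, 043708 (2022).
\bibitem{Boeyens} J. Boeyens, B. Yadin, and S. Nimmrichter, arXiv:2408.08797.
\bibitem{Frigerio} A. Frigerio, Commun. Math. Phys. \textbf{63}, 269 (1978).
\bibitem{SW} S. G. Schirmer and X. Wang, Phys. Rev. A \textbf{81}, 062306 (2010).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. \textbf{40}, 147 (1975).
\bibitem{ST} A. L. Schawlow and C. H. Townes, Phys. Rev. \textbf{112}, 1940 (1958).
\bibitem{HL} K. Hepp and E. H. Lieb, Helv. Phys. Acta \textbf{46}, 573 (1973).
\bibitem{CL} F. Carollo and I. Lesanovsky, Phys. Rev. Lett. \textbf{126}, 230601 (2021).
\bibitem{Kurtz} T. G. Kurtz, J. Funct. Anal. \textbf{12}, 55 (1973).
\end{thebibliography}

\end{document}
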